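\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\begin{document}

\title{\bf Generic blow up by a travelling peak for a reaction-diffusion equation with critical weighted reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We identify the stable blow up behavior of compactly supported solutions to
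$$
u_t=\Delta u^m+|x|^{\sigma}u^m,\qquad m>1,\quad\sigma>0,
$$
without symmetry assumptions, and find that it is not self-similar. In every dimension, a non-empty open set of data produces solutions which blow up only at space infinity, as a \emph{single travelling peak}. We determine the shape of the peak, its distance to the origin and the exact blow up rate. In dimension one this behavior is \emph{generic}: given any datum $u_0$, it occurs for $e^{\eps x}u_0$ for all but countably many $\eps$, and at most one $\eps$ gives a finite blow up point. In any dimension, every solution can be driven into this regime by finitely many arbitrarily small perturbations, separated by arbitrarily long rescaled times.
\end{abstract}

\section{Introduction}

This paper deals with the way in which general solutions to
\begin{equation}\label{eq1}
u_t=\Delta u^m+|x|^{\sigma}u^m,\qquad (x,t)\in\real^N\times(0,T),
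\end{equation}
blow up. Throughout, $N\geq1$, $m>1$, $\sigma>0$ and $\alpha=1/(m-1)$. The initial data belong to the class $\cC$ of continuous, nonnegative, compactly supported functions which are not identically zero. We denote by $\cC_R$ those supported in $\overline{B_R}$, with the uniform norm. A subset of $\cC$ is called open, or dense, if its trace on every $\cC_R$ is so. All these data have a finite blow up time $T$.

The case $\sigma=0$ is well understood. The equation
\begin{equation}\label{ground}
\Delta F^m+F^m=\alpha F
\end{equation}
has a unique radial solution $F$ whose positivity set is a ball $B_{R_*}$. Every nonnegative compactly supported solution is a finite sum of translates of $F$ with non-overlapping supports; see \cite{CEF,CdPE98,CdPE02} and the references therein. For $N=1$,
$$
F(y)=\Big[\frac{2m}{m^2-1}\cos^2\frac{(m-1)y}{2m}\Big]^{\alpha},\qquad |y|\leq R_*=\frac{\pi m}{m-1}.
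$$
Cort\'azar, del Pino and Elgueta \cite{CdPE98,CdPE02} proved that $(T-t)^\alpha u(t)$ always converges to such a sum; see also \cite[Chapter IV]{S4}.

For $\sigma>0$, Iagar and S\'anchez \cite{IS20} studied the self-similar solutions $(T-t)^{-\alpha}f(x)$ in dimension one. They found many compactly supported profiles $f$ when $\sigma$ is small, and none when $\sigma$ is large. Radial profiles for $N\geq2$ were studied in \cite{IS22}. That paper expects solutions to approach these profiles below a critical value of $\sigma$. It leaves the dynamics above this value open, and mentions blow up at infinity as a possibility. Iagar and Lauren\c{c}ot \cite{IL22} sharpened the non-existence range, and noted that in this range there is no natural candidate even for the blow up rate. Rates for radial solutions with the weaker source $|x|^\sigma u^p$, $1<p<m$, were recently obtained in \cite{FIS26}. Blow up at space infinity is known for other equations and data which do not decay \cite{La84,GU06}.

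Our goal is to decide which blow up pattern is actually selected by \eqref{eq1}. The answer is the same for all $\sigma>0$, whether or not self-similar profiles exist.

\medskip

\noindent\textbf{Main results.} We associate to $u$ the \emph{rescaled solution}
$$
v(x,s)=(T-t)^{\alpha}u(x,t),\qquad s=-\log(1-t/T)\in[0,\infty).
$$
With $\jb{x}=(1+|x|^2)^{1/2}$, the natural norm and the \emph{peak} centered at $\xi$ are
$$
\|h\|=\sup_x\,\jb{x}^{\alpha\sigma}|h(x)|,\qquad F_\xi(x)=\jb{\xi}^{-\alpha\sigma}F\big(\jb{\xi}^{\sigma/2}(x-\xi)\big).
$$
\begin{definition}
We denote by $\cG$ the set of data $u_0\in\cC$ for which there are points $\xi(s)$ such that $|\xi(s)|\to\infty$ and $\|v(s)-F_{\xi(s)}\|\to0$ as $s\to\infty$.
\end{definition}

\begin{theorem}[Stability and laws of the travelling peak]\label{th.peak}
Let $N\geq1$. The set $\cG$ is open in $\cC$, and every element of $\cC$ is a limit in $L^1\cap L^\infty$ of elements of $\cG$. If $u_0\in\cG$, then $u$ is bounded on $K\times(0,T)$ for every compact set $K$, and as $t\to T$
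\begin{align*}
|\xi|&\sim\big(\kappa|\log(T-t)|\big)^{1/(\sigma+2)},\\
\|u(t)\|_\infty&\sim F(0)\,(T-t)^{-\alpha}\big(\kappa|\log(T-t)|\big)^{-\alpha\sigma/(\sigma+2)},
\end{align*}
where
$$
\kappa=\frac{N\sigma(\sigma+2)}{2m}\,\frac{\int F^{2m}}{\int F^{m-1}|\nabla F|^2}.
$$
\end{theorem}
For $N=1$ this gives $\kappa=\sigma(\sigma+2)m(m+3)(3m+1)/[4(m+1)(m-1)^2]$. The approximation in $L^1\cap L^\infty$ uses perturbations placed far away. Our main result shows that, in the setting of \cite{IS20}, perturbations with the same support are enough.

\begin{theorem}[The travelling peak is generic in dimension one]\label{th.generic}
Let $N=1$ and $u_0\in\cC$. Then $e^{\eps x}u_0\in\cG$ for all but countably many $\eps\in\real$. For all $\eps$ with at most one exception, the solution with datum $e^{\eps x}u_0$ has no finite blow up point. In particular, $\cG$ is \textbf{open and dense} in $\cC$.
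\end{theorem}
Thus all the profiles found in \cite{IS20} are unstable: if $f$ is one of them, the solution with datum $e^{\eps x}f$ blows up only at infinity for every $\eps\neq0$. Theorem \ref{th.generic} is the counterpart for \eqref{eq1} of the theorem of Herrero and Vel\'azquez \cite{HV92} on generic blow up for the semilinear heat equation.

In higher dimensions we use the weaker notion of genericity introduced by Colding and Minicozzi \cite{CM12} for the mean curvature flow, in which perturbations at later times are allowed. An \emph{$(\eps,\Lambda)$-jump} replaces a solution by the one with datum $e^{h}v(s)$, where $s\geq\Lambda$ and $h$ is continuous with $|h|\leq\eps$. Up to a change of the time unit, this multiplies $u$ by $e^h$ after all but a fraction $e^{-\Lambda}$ of its life span has elapsed.

\begin{theorem}[No other stable pattern in any dimension]\label{th.jumps}
Let $N\geq1$, $u_0\in\cC$, $\eps>0$ and $\Lambda\geq1$. Then finitely many successive $(\eps,\Lambda)$-jumps lead from $u_0$ to a datum in $\cG$.
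\end{theorem}
For $\eps$ small and $\Lambda$ large, such jumps could not take a solution away from a uniformly asymptotically stable pattern. In this sense the travelling peak is the only stable one. We do not prove that $\cG$ is dense in $\cC$ when $N\geq2$.

\medskip

\noindent\textbf{Techniques of the proofs and organization of the paper.} The equation for $v$ is a gradient flow, as in \cite{CdPE98}. A peak at distance $\rho$ has energy of order $\rho^{-\gamma}$ for some $\gamma>0$, and therefore slides outwards. Section \ref{sec.local} contains the local estimates. In Section \ref{sec.energy} we show that the energy weighted by $\jb{x}^\gamma$ counts the peaks. Theorem \ref{th.peak} is proved in Section \ref{sec.peak}, where the speed is found by the scheme of Sandier and Serfaty \cite{SS04}. Section \ref{sec.generic} contains the proof of Theorem \ref{th.generic}. Its key tool is the local time shift between two members of the family $e^{\eps x}u_0$. This shift is monotone in $x$, and it decays too slowly for two members to share any pattern other than one peak. Theorem \ref{th.jumps} is proved in Section \ref{sec.jumps}.

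\section{The rescaled equation. Local estimates}\label{sec.local}

We consider nonnegative continuous weak solutions which are bounded and compactly supported on each $[0,t]$ with $t<T$, where $T$ is maximal. On such an interval only a bounded part of the weight is seen. The classical theory \cite{DiB,S4,Va} thus provides uniqueness, comparison, continuous dependence, Kato's inequality, local H\"older estimates and classical regularity in $\{u>0\}$. Unless otherwise stated, $C,c>0$ depend only on $m,N,\sigma$.

Put $V=|x|^\sigma$ and $L=\Delta+V$. If $u$ is a solution, then so is
$$
u^\lambda(x,t)=\lambda^\alpha u(x,\lambda t).
$$
It blows up at time $T/\lambda$ and has the same rescaled solution. Comparing $u^\lambda$ with $u$ gives the B\'enilan--Crandall inequality \cite{BC81}
\begin{equation}\label{BC}
\alpha u+tu_t\geq0.
\end{equation}

To view a function $h$ \emph{in the frame at $x_0$} means to replace it by $\jb{x_0}^{\alpha\sigma}h(x_0+\jb{x_0}^{-\sigma/2}y)$. The equation keeps its form. Its new weight $V^{x_0}(y)$ is locally bounded uniformly in $x_0$, and tends to $1$ as $|x_0|\to\infty$. We measure distances by
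$$
d(x,x')=|\Xi(x)-\Xi(x')|,\qquad\Xi(x)=\jb{x}^{\sigma/2}x,
$$
and write $\cB(x,R)$ for the corresponding balls. In every frame, $d$ is locally comparable to the Euclidean distance. The measure $d\mu=\jb{x}^{N\sigma/2}dx$ is comparable to the Lebesgue measure in the variable $\Xi$, and $\jb{x}\leq C\jb{x'}(1+d(x,x'))$.

\begin{lemma}[Universal bounds]\label{lem.bounds}
For $u_0\in\cC$ we have $T<\infty$ and
$$
c(T-t)^{-\alpha}\leq\|u(t)\|\leq C\min\{t,T-t\}^{-\alpha}.
$$
Moreover, $\|u(t)\|\leq2\|u_0\|$ for $t\leq c\|u_0\|^{1-m}$, and $T$ is continuous on each $\cC_R$.
\end{lemma}
\begin{proof}
We use Kaplan's argument \cite{Ka63} in the frame at $x_0$. For a large $K$ independent of $x_0$, the principal Dirichlet eigenfunction in $B_K$, normalized by $\int\varphi=1$, satisfies $(\Delta+V^{x_0})\varphi\geq c\varphi$, and $\varphi\geq c$ on $B_2$. Then $Y=\int u\varphi$ obeys $Y'\geq c\int u^m\varphi\geq cY^m$. Hence $T<\infty$ and $Y\leq C(T-t)^{-\alpha}$.

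Let $\tau=\min\{t,T-t\}$. Integrating over $[t,t+\tau/2]$ and using \eqref{BC}, we see that $W=\tau^{m\alpha}u^m(t)$ is bounded in $L^1(B_2)$. By \eqref{BC} again, $-\Delta W\leq C(W+1)$. Thus $W(0)\leq C$, which is the upper bound.

Next, $k(t)\jb{x}^{-\alpha\sigma}$ is a supersolution if $k'=Ck^m$. While it stays finite and above $u$, the function $u$ is a subsolution to $u_t=\Delta u^m+Ku$ for some $K$. So $u$ is bounded, has bounded support and can be continued. This gives the lower bound and the estimate for small $t$. Finally, $T$ is lower semicontinuous by continuous dependence, and upper semicontinuous by the two bounds.
\end{proof}

From now on $w=v^m$ and $U=\jb{x}^{\alpha\sigma}v$. We have
\begin{equation}\label{resc}
v_s=Lw-\alpha v,
\end{equation}
and, by Lemma \ref{lem.bounds} and \eqref{BC},
\begin{equation}\label{basic}
c\leq\sup_xU(x,s)\leq C,\qquad-\Delta w\leq Cv\qquad\text{for }s\geq\log2.
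\end{equation}
Given rescaled solutions $v_j$, times $s_j\geq1$ and points $x_j$, a subsequence of $v_j(\cdot,s_j+\cdot)$, viewed in the frame at $x_j$, converges locally uniformly. We call the result a \emph{local limit}. If $|x_j|\to\infty$, it solves \eqref{resc} with $V\equiv1$. Derivatives converge where the limit is positive. Since the measures $\Delta w_j$ are locally bounded by \eqref{basic}, $w_j$ converges in $H^1_{\rm loc}$ at every time.

\begin{lemma}[Locality]\label{lem.loc}
Let $v_1,v_2$ both solve \eqref{eq1}, or both solve \eqref{resc}, on $[0,\tau]$ with $\tau\geq1/2$ and $\|v_1\|,\|v_2\|\leq K$. If $v_1(0)\leq v_2(0)$ on $\cB(x_0,R)$, then
$$
\jb{x_0}^{\alpha\sigma}(v_1-v_2)(x_0,\tau)\leq Ce^{C\tau-cR},
$$
with constants depending on $K$. The same holds if $v_2$ is a supersolution of the form $k\jb{x}^{-\alpha\sigma}$, where $k$ depends only on time.
\end{lemma}
\begin{proof}
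The function $\varphi=\jb{x}^{\alpha\sigma+N\sigma/2}\exp(-\jb{\Xi(x)-\Xi(x_0)})$ satisfies $|\Delta\varphi|\leq C\jb{x}^\sigma\varphi$. By Kato's inequality, $Y=\int(v_1-v_2)_+\varphi$ obeys $Y'\leq CY$. Also $Y(0)\leq Ce^{-R/2}$. Interpolation with the H\"older estimate in the frame at $x_0$ concludes the proof.
\end{proof}

We fix a small $\delta_0>0$ and define the \emph{active set}
$$
\cA(s)=\{x:\ U(x,s)\geq\delta_0\}.
$$
For $s\geq1$ it is non-empty. By H\"older continuity, $\int_{\cB(x,1)}U^{m+1}d\mu\geq c$ for every $x\in\cA(s)$.

\begin{lemma}[Decay away from the active set]\label{lem.decay}
There is $s_*=s_*(u_0)$ such that the following hold.

(a) If $s,\tau\geq1$ and $\cB(x,R)\cap\cA(s)=\emptyset$, then $U(x,s+\tau)\leq\delta_0e^{-\alpha\tau/2}+Ce^{C\tau-cR}$. In particular, $\cA(s+\tau)$ lies within distance $C\tau$ of $\cA(s)$.

(b) $U(x,s)\leq e^{Cs-c\,d(x,0)}$ for $s\geq s_*$.

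(c) If $s\geq s_*$ and $\cA(s')\subset\cB(x_0,R+s-s')$ for all $s'\in[s/2,s]$, then $U(x,s)\leq Ce^{-c(d(x,x_0)-R)}$ for all $x$.

(d) If $U\leq\delta_0$ on the unit ball of the frame at $x$ for all $s\geq s_0$, then $U(x,s)\leq Ce^{-\alpha(s-s_0)}$. This also applies to local limits. In particular, a stationary one vanishes at distance larger than $C$ from its active set.
\end{lemma}
\begin{proof}
For (a), use Lemma \ref{lem.loc} with the supersolution $\delta_0e^{-\alpha\tau/2}\jb{x}^{-\alpha\sigma}$. For (b), use it from time $1$ with $v_2=0$.

For (c), let $\ell=d(x,x_0)-R$ be large. Apply (a) on $[s-\tau,s]$ with $\tau=\min\{\ell/C_1,s/2\}$ and $C_1$ large, to get $U(x,s)\leq Ce^{-c\tau}$. This suffices unless $\ell$ exceeds a large multiple of $s$. In that case (b) applies, because $d(x_0,0)\leq R+Cs$.

For (d), return to \eqref{eq1} in the frame at $x$, with $s_0$ corresponding to $t=0$ and with $T=1$. The pressure $\Pi=m\alpha u^{m-1}$ solves
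$$
\Pi_t=(m-1)\Pi\Delta\Pi+|\nabla\Pi|^2+\tfrac{(m-1)^2}{m}V^x\Pi^2.
$$
For $\overline\Pi=\delta(1+t+|y|^4/(1-t))$ and $|y|\leq1$, the right hand side is at most $C\delta^2(1+|y|^4/(1-t)^2)=C\delta\overline\Pi_t$. So $\overline\Pi$ is a supersolution for small $\delta$. If $\delta_0$ is small, it dominates $\Pi$ on the parabolic boundary of $B_1\times(0,1)$. Hence $\Pi(0,t)\leq2\delta$.
\end{proof}

\section{Energy analysis. Resolution into peaks}\label{sec.energy}

Let $\phi=v^{(m+1)/2}$ and $c_m=4m/(m+1)^2$. For $k\in\real$ we set
$$
M_k=\int\jb{x}^kv^{m+1},\qquad D_k=c_m\int\jb{x}^k\phi_s^2,
$$
$$
E_k=\int\jb{x}^k\Big(\frac{|\nabla w|^2-Vw^2}{2}+\frac{m}{m^2-1}v^{m+1}\Big).
$$
The relevant exponent is
$$
\gamma=\sigma\Big(\frac{m+1}{m-1}+\frac N2\Big),\qquad\text{for which}\quad M_\gamma=\int U^{m+1}d\mu.
$$
For a peak $F_\xi$ with $|\xi|\to\infty$, the quantities $M_\gamma$ and $E_\gamma$ tend to $M_*=\int F^{m+1}$ and $E_*=M_*/(2(m+1))$.

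Let $s\geq1$. Multiplying the last inequality in \eqref{basic} by $\jb{x}^kw$ gives
\begin{equation}\label{cacc}
\int\jb{x}^k(|\nabla w|^2+Vw^2)\leq CM_k.
\end{equation}
Multiplying \eqref{resc} by $\jb{x}^kw_s$ and by $\jb{x}^kw$, and using Young's inequality and \eqref{cacc}, we find
\begin{gather}
E_0'\leq-D_0,\qquad M_0'=M_0-2(m+1)E_0,\label{en0}\\
E_\gamma'\leq-\tfrac12D_\gamma+C\eta M_\gamma,\qquad|M_\gamma'-M_\gamma+2(m+1)E_\gamma|\leq C\eta M_\gamma.\label{eng}
\end{gather}
Here, since $M_\gamma\geq c$, for every $R\geq1$,
\begin{equation}\label{eta}
\eta:=\frac{M_{\gamma-2-\sigma}}{M_\gamma}\leq R^{-2-\sigma}+C_R\int_{B_R}v^{m+1}.
\end{equation}
Finally, let $\nu$ be a unit vector and $I_\nu=c_m\int(\partial_\nu\phi)^2$. Multiplication by $\partial_\nu w$ gives $c_m\int\phi_s\partial_\nu\phi=-\frac12\int w^2\partial_\nu V$. Therefore
\begin{equation}\label{force}
\Big(\frac12\int_{s_1}^{s_2}\!\!\int w^2\partial_\nu V\Big)^2\leq\big(E_0(s_1)-E_0(s_2)\big)\int_{s_1}^{s_2}I_\nu.
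\end{equation}
As usual, these relations are first derived for positive smooth approximations. Those converge with their gradients on $\{v>\delta\}$. Multiplication by $\min\{v,\delta\}$ shows that $\{v<\delta\}$ contributes $O(\delta)$ to local space-time integrals of $\nabla v\cdot\nabla w$. Hence $\nabla w$ and $\nabla\phi$ converge strongly, and we may pass to the limit.

\begin{lemma}\label{lem.sign}
For $s\geq1$, the function $M_0$ is nonincreasing and $E_0\geq0$, so that $\int_1^\infty D_0<\infty$. There is $\eta_0>0$ such that, if $\eta\leq\eta_0$ on $[s_0,\infty)$, then $M_\gamma\leq4(m+1)E_\gamma$ on that interval.
\end{lemma}
\begin{proof}
By \eqref{en0}, $Z=M_0-2(m+1)E_0=M_0'$ satisfies $Z'\geq Z$. By \eqref{eng}, $Z=M_\gamma-4(m+1)E_\gamma$ satisfies $Z'\geq Z/2+(1/2-C\eta)M_\gamma\geq Z/2$. In both cases $|Z|\leq CM_\gamma=O(s^N)$, by \eqref{cacc} and Lemma \ref{lem.decay}(b). Hence $Z\leq0$.
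\end{proof}

A sequence of $n$-tuples $(\xi^1,\dots,\xi^n)$ is called \emph{admissible} if $|\xi^i|\to\infty$ and $\liminf\jb{\xi^i}^{\sigma/2}|\xi^i-\xi^l|\geq2R_*$ for $i\neq l$. We also put
$$
\|h\|_*=\|h\|+\Big(\int\jb{x}^\gamma|h|^{m+1}\Big)^{1/(m+1)}.
$$

\begin{lemma}[Quantization]\label{lem.quant}
Let $v_j$ be rescaled solutions, $s_j\geq1$ and $J_j=[s_j,s_j+1]$. Assume that $\int_{J_j}D_\gamma\to0$, that $v_j(s_j)\to0$ locally uniformly, and that the active sets at the times $s_j$ are covered by a bounded number of unit balls. Then, along a subsequence, there are $n\geq1$ and admissible $(\xi_j^i)$ such that, uniformly on $J_j$,
$$
\Big\|v_j(s)-\sum_{i=1}^nF_{\xi^i_j}\Big\|_*\to0,\qquad M_\gamma\to nM_*,\qquad E_\gamma\to nE_*.
$$
\end{lemma}
\begin{proof}
All local limits are stationary, and those in a bounded frame are zero. Group the covering balls into clusters of bounded diameter whose mutual distances diverge. By Lemma \ref{lem.decay}(d), the local limit at a cluster is a compactly supported solution to \eqref{ground}, hence a sum of translates of $F$. Local limits at diverging distance from the clusters are zero. This gives convergence in $\|\cdot\|$, and convergence of mass and energy near the peaks.

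Let $\omega=\jb{x}^\gamma\zeta_j^2$. The cutoff $\zeta_j$ vanishes near the supports of the peaks and equals $1$ at a bounded distance from them, with bounded derivatives in their frames. Put $m_j=\int\omega v_j^{m+1}$. Since $U_j\to0$ uniformly on the support of $\omega$, multiplication of \eqref{resc} by $\omega w_j$ yields
$$
\alpha m_j\leq o(1)(1+m_j)+C\sqrt{m_jD_\gamma}.
$$
Thus $\int_{J_j}m_j\to0$. The oscillation of $\sqrt{m_j}$ on $J_j$ is at most $C\int_{J_j}\sqrt{D_\gamma}$, so $m_j\to0$ uniformly. Then $\int\omega|\nabla w_j|^2\to0$, as in \eqref{cacc}.
\end{proof}

We say that $v$ \emph{resolves into $n$ peaks} if there are admissible $(\xi^i(s))$ such that
$$
\sup_{|\theta|\leq1}\Big\|v(s+\theta)-\sum_{i=1}^nF_{\xi^i(s)}\Big\|_*\to0\qquad\text{as }s\to\infty.
$$

\begin{proposition}[Trapping]\label{prop.trap}
For each integer $n\geq1$ there is $\delta_n>0$ with the following property. If $M_\gamma(s_0)\leq(n+\frac12)M_*$ and $M_0(s_0)\leq\delta_n$ for some $s_0\geq1$, then $v$ resolves into $n'$ peaks for some $1\leq n'\leq n$.
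\end{proposition}
\begin{proof}
By \eqref{eta} and Lemma \ref{lem.sign}, smallness of $M_0$ at one time makes $\eta$ small at all later times.

\step{Step 1. Gaps between energy levels cannot be crossed upwards.} Let $0<a<b$ and assume that $[a,b]$ contains no multiple of $E_*$. We claim that there is $\delta>0$ such that $M_0(s_1)\leq\delta$ and $E_\gamma(s_1)\leq a$ imply $E_\gamma<b$ on $[s_1,\infty)$.

Otherwise there are solutions $v_j$ and intervals $K_j$ on which $M_0\to0$ and $E_\gamma$ passes from $a$ to $b$ within $[a,b]$. There $M_\gamma\leq Cb$ by Lemma \ref{lem.sign}, and \eqref{eng} gives
$$
b-a+\tfrac12\int_{K_j}D_\gamma\leq o(1)|K_j|.
$$
So $|K_j|\to\infty$, and $K_j$ contains a unit interval on which $\int D_\gamma\to0$. The bound on $M_\gamma$ provides the covering required in Lemma \ref{lem.quant}. That lemma contradicts $E_\gamma\in[a,b]$.

\step{Step 2. The energy is trapped.} Let $\bar\eta=\sup_{s\geq s_0}\eta$. By \eqref{eng},
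$$
2(m+1)\int_{s_0}^\infty e^{-(1+C\bar\eta)(s-s_0)}E_\gamma\,ds\leq M_\gamma(s_0).
$$
If $\delta_n$ is small, then $E_\gamma\leq(n+\frac58)E_*$ at some time after $s_0$. By Step 1, $E_\gamma<(n+\frac34)E_*$ from then on. In particular $M_\gamma\leq C_n$ for large $s$.

\step{Step 3. $M_0\to0$.} Otherwise, since $\int D_0<\infty$ and $M_\gamma$ is bounded, $v$ converges along a sequence to a stationary solution $f\neq0$ with $M_\gamma(f)\leq C_n$ and $M_0(f)\leq\delta_n$. Its active set is covered by a number of unit balls bounded in terms of $n$, and these are far from the origin if $\delta_n$ is small. By Lemma \ref{lem.decay}(d), any component $\Omega$ of $\{f>0\}$ is then bounded and lies in a half-space $\{x\cdot\nu>0\}$. Multiplying the equation by $\partial_\nu f^m$ gives $\int_\Omega f^{2m}\partial_\nu V=0$. This is impossible, since $\partial_\nu V>0$ in $\Omega$.

\step{Step 4. Conclusion.} Step 1 now applies at late times to every such interval $[a,b]$, so $E_\gamma$ has a limit. By \eqref{eng}, $\int_s^{s+1}D_\gamma\to0$. Lemma \ref{lem.quant} applies along every sequence of times, with $n'=\lim E_\gamma/E_*$ peaks.
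\end{proof}

\section{The travelling peak. Proof of Theorem \ref{th.peak}}\label{sec.peak}

We begin with a criterion for belonging to $\cG$, which is used again in Section \ref{sec.jumps}.

\begin{lemma}[The highest peak wins]\label{lem.entry}
Let $(\xi^i_j)$ be admissible, let $a_1=1$ and let $0<a_i<1$ for $i\geq2$. Let $\psi$ be zero, or a datum in $\cC$ with blow up time larger than $1$. If $u_{0,j}\in\cC$ and $\|u_{0,j}-\psi-\sum a_iF_{\xi^i_j}\|_*\to0$, then $u_{0,j}\in\cG$ for large $j$.
\end{lemma}
\begin{proof}
We may assume that $T_j\to T_\infty\in(0,\infty]$. By Lemma \ref{lem.bounds}, $\|u_j(t)\|$ is bounded on compact subsets of $[0,T_\infty)$. By uniqueness, the limit of $u_j$ in any sequence of frames is zero, or the solution with datum $\psi$, or a sum of terms $(a_i^{1-m}-t)^{-\alpha}F(\cdot-y_i)$. The two bounds in Lemma \ref{lem.bounds} then force $T_\infty=1$.

Fix $t_1<1$. Take $\omega$ as in Lemma \ref{lem.quant}, vanishing near the supports of all these limits on $[0,t_1]$. Then $m_j=\int\omega u_j^{m+1}$ satisfies $m_j(0)\to0$ and $m_j'\leq C(t_1)m_j+o(1)$, so $m_j\to0$ on $[0,t_1]$. For each fixed $s$ we conclude that
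$$
\limsup_jM_\gamma(s)\leq M_*+C'e^{-\alpha(m+1)s},\qquad\limsup_jM_0(s)\leq C'e^{-\alpha(m+1)s},
$$
with $C'$ independent of $s$. Take $s$ large and apply Proposition \ref{prop.trap} with $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.peak}]
Let $u_0\in\cC$ and $0<\tau<T$. By Lemma \ref{lem.entry}, $\tau^\alpha u_0+F_\xi\in\cG$ for large $|\xi|$. Hence $u_0+\tau^{-\alpha}F_\xi\in\cG$, and $F_\xi\to0$ in $L^1\cap L^\infty$. This is the approximation statement. From now on $u_0\in\cG$, $\rho=|\xi(s)|$ and $\nu=\xi(s)/\rho$.

\step{Step 1. Localization and openness.} A local limit in the frames at $\xi(s)$ starts from $F$, so it equals $F$ at all later times. Thus $d(\xi(s+\theta),\xi(s))\to0$ uniformly for $\theta\in[0,1]$. Lemma \ref{lem.decay}(c) then gives, for large $s$,
\begin{equation}\label{exp}
U(x,s)\leq Ce^{-c\,d(x,\xi(s))}.
\end{equation}
Hence $M_\gamma\to M_*$ and $M_0\to0$. At a fixed time, both quantities depend continuously on $u_0\in\cC_R$. So $\cG$ is open, by Proposition \ref{prop.trap}. The local boundedness of $u$ follows from Lemma \ref{lem.decay}(d). Also $\|v(s)\|_\infty\sim F(0)\rho^{-\alpha\sigma}$. It remains to prove that $\rho^{\sigma+2}\sim\kappa s$.

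Put $I_*=\frac mN\int F^{m-1}|\nabla F|^2$. The Pohozaev identity for \eqref{ground} reads $\frac\sigma2\int F^{2m}=\gamma E_*$, whence $\kappa=(\sigma+2)\gamma E_*/I_*$. From \eqref{exp} we get
\begin{equation}\label{asym}
E_0\sim E_*\rho^{-\gamma},\qquad\frac12\int w^2\partial_\nu V\sim\gamma E_*\rho^{-\gamma-1},\qquad I_\nu\sim I_*\rho^{\sigma-\gamma}.
\end{equation}
For the last relation, work in the frame at $\xi(s)$. On $\{v>\delta\}$ the convergence is $C^1$. Multiplying $-\Delta w\leq Cv$ by $\min\{v,\delta\}$ shows that $\{v<\delta\}$ contributes at most $C\delta\int v\,dy\leq C\delta$.

We set $r=(E_*/E_0)^{1/\gamma}$. This function is continuous and nondecreasing, and $r\sim\rho$.

\step{Step 2. Lower bound for the speed.} By \eqref{force} and \eqref{asym},
$$
E_0(s)-E_0(s+1)\geq(1-o(1))\,\gamma^2E_*^2I_*^{-1}\,r(s)^{-\gamma-\sigma-2}.
$$
Since $r^{\sigma+2}$ is a convex decreasing function of $E_0$, this gives $r^{\sigma+2}(s+1)-r^{\sigma+2}(s)\geq\kappa-o(1)$. So $\liminf r^{\sigma+2}/s\geq\kappa$.

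\step{Step 3. Upper bound for the speed.} Fix a small $\eps>0$. Let $\Phi=F^{(m+1)/2}$, which belongs to $H^1$. Choose $a>0$ such that
$$
c_m\|\Phi(\cdot-z)-\Phi\|_2^2\geq(1-\eps)I_*|z|^2\qquad\text{for }|z|\leq2a.
$$
Let $s_1$ be large and $r_1=r(s_1)$, and choose $s_2$ with $r(s_2)=(1+\eps)r_1$. Split $[s_1,s_2]$ at successive times $\tau_l$ such that $a_l=r_1^{\sigma/2}|\xi(\tau_{l+1})-\xi(\tau_l)|\in[a/2,a]$, apart from a last shorter displacement. This is possible by Step 1. Then
$$
\int_{\tau_l}^{\tau_{l+1}}\sqrt{D_0}\geq\sqrt{c_m}\,\|\phi(\tau_{l+1})-\phi(\tau_l)\|_2\geq(1-C\eps)\sqrt{I_*}\,r_1^{-\gamma/2}a_l,
$$
and $\sum a_l\geq(1-C\eps)\eps r_1^{1+\sigma/2}$. Summing and using the Cauchy--Schwarz inequality,
$$
(1-C\eps)I_*\eps^2r_1^{\sigma+2-\gamma}\leq(s_2-s_1)\big(E_0(s_1)-E_0(s_2)\big)\leq(s_2-s_1)\gamma\eps E_*r_1^{-\gamma}.
$$
Thus $r^{\sigma+2}(s_2)-r^{\sigma+2}(s_1)\leq(1+C\eps)\kappa(s_2-s_1)$. Iterating and using the monotonicity of $r$, we get $\limsup r^{\sigma+2}/s\leq(1+C\eps)\kappa$. Finally let $\eps\to0$.
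\end{proof}

\section{Genericity in dimension one. Proof of Theorem \ref{th.generic}}\label{sec.generic}

In this section $N=1$. We multiply each datum $e^{\eps x}u_0$ by a constant so that its blow up time is $1$. Given $\eps_1<\eps_2$, we write $u_1,u_2$ for the corresponding solutions.

\subsection{The local time shift}

For any $\lambda>0$ and $t<\min\{1,1/\lambda\}$,
\begin{equation}\label{order}
\text{there are no $x<x'$ with }\ u_2(x,t)>u_1^\lambda(x,t)\ \text{ and }\ u_2(x',t)<u_1^\lambda(x',t).
\end{equation}
This is clear at $t=0$, and it persists by intersection comparison \cite[Chapter IV]{S4}. Indeed, by the maximum principle, two such points would be joined to $\{t=0\}$ by disjoint curves along which the two inequalities hold. These curves cannot cross.

Write $\cU(x,t,\lambda)=u_1^\lambda(x,t)$ and $\cW=\cU^m$. With $1-t=e^{-s}$ and $1-\lambda t=e^{-s-\theta}$, we have
\begin{equation}\label{shift}
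(1-t)^\alpha\cU=(\lambda e^\theta)^\alpha v_1(x,s+\theta),\qquad e^s(\lambda-1)=\frac{1-e^{-\theta}}{1-e^{-s}}.
\end{equation}
Let $f_1,f_2$ be stationary local limits of $v_1,v_2$ as $s\to\infty$, taken along the same times and frames. By \eqref{order} and \eqref{shift}, $f_2-\mu f_1$ never passes from positive to negative values, for any $\mu>0$. We express this by saying that $f_2/f_1$ is nondecreasing.

Positivity persists in time by \eqref{BC}. So every component of $\{u(t)>0\}$ meets $\{u_0>0\}$, since otherwise $u$ would vanish on the parabolic boundary of the cylinder over it. Any point of $\{u>0\}$ is therefore joined to $\{t=0\}$, inside this set, by a horizontal segment followed by a vertical one. We call this a \emph{backward path}.

The function $\alpha u+tu_t\geq0$ solves the linearized equation in $\{u>0\}$. If it vanished at a point of this set, the strong maximum principle would make it vanish along a backward path. Then $t^\alpha u$ would be constant on the vertical segment, which is impossible. Thus $\cU_\lambda>0$ wherever $\cU>0$.

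We define the \emph{local time shift} $\lambda(x,t)$ by
$$
u_2(x,t)=\cU(x,t,\lambda(x,t)),
$$
on the open subset of $\{u_2>0\}$ where this equation has a solution. By \eqref{order}, $\lambda(\cdot,t)$ is nondecreasing on its whole domain, including across gaps. Substitution in \eqref{eq1} gives
\begin{equation}\label{lambda}
\lambda_s=A\lambda_{xx}+B\lambda_x,\qquad A=mv_2^{m-1},\qquad B=A\,\frac{2\cW_{x\lambda}+\cW_{\lambda\lambda}\lambda_x}{\cW_\lambda}.
\end{equation}
So $p=\lambda_x\geq0$ is a weak solution to $p_s=(Ap_x+Bp)_x$, and obeys the Harnack inequality \cite{AS67}.

\begin{lemma}\label{lem.shift}
(a) $p>0$ wherever it is defined.

(b) Suppose that $v_1$ and $v_2$ have the same stationary local limit $f$ along some frames and times tending to infinity. Then, in these frames and locally uniformly in $\{f>0\}$, the shift $\lambda$ is defined and
$$
e^s(\lambda-1)\to0,\qquad A\to mf^{m-1}\quad\text{in }C^1_x,\qquad B\to2m^2f^{m-2}f'.
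$$
\end{lemma}
\begin{proof}
(a) Suppose that $p=0$ at a point where $\lambda=\lambda_0$. Near any zero of $p$, the Harnack inequality and \eqref{lambda} show that $\lambda$ is constant in a backward neighborhood. The identity $u_2=u_1^{\lambda_0}>0$ keeps $\lambda$ defined at limit points. It therefore propagates along every backward path from the given point. Hence $u_2(\cdot,0)/u_1(\cdot,0)$ is constant on an interval where $u_0>0$, contradicting $\eps_1<\eps_2$.

(b) The first function in \eqref{shift} converges to $e^{\alpha\theta}f$, together with its derivatives in $\theta$ and their first two derivatives in $x$. By the implicit function theorem, $\theta\to0$ in $C^1_x$. So $e^s(\lambda-1)\to0$ in $C^1_x$. Moreover $\cW_{x\lambda}/\cW_\lambda\to mf'/f$ and $\cW_{\lambda\lambda}/\cW_\lambda=O(e^s)$.
\end{proof}

We shall contradict (b) by showing that $p$ decays more slowly than $e^{-s}$. The adjoint operator of the equation for $p$, and its limit, are
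$$
\cL\Psi=(A\Psi_x)_x-B\Psi_x,\qquad\cL_f\Psi=mf^{2m}(f^{-m-1}\Psi_x)_x.
$$
On a compact interval in $\{f>0\}$, the principal eigenvalue $\mu$ of $-\cL_f$ is less than $1$ exactly when the form
$$
Q_f(\Psi)=\int\big(mf^{-m-1}\Psi_x^2-f^{-2m}\Psi^2\big)
$$
takes negative values. Suppose that this is so, and let $\Psi_0>0$ be the eigenfunction. Choose $\beta>0$ and $\mu'$ with $(1+\beta)\mu<\mu'<1$, and put $\Psi=\Psi_0^{1+\beta}$. Then $\cL\Psi$ contains the positive term $\beta(1+\beta)A\Psi_0^{\beta-1}\Psi_{0,x}^2$, which absorbs first order errors by Young's inequality. Hence, for small $\delta>0$ and for $A,A_x,B$ close to their limits,
\begin{equation}\label{robust}
\cL\Psi-\delta|\Psi_x|\geq-\mu'\Psi.
\end{equation}

To estimate $Q_f$, we use the Hamiltonian of the stationary equation,
$$
H=\tfrac12\big((f^m)'\big)^2+\tfrac12Vf^{2m}-\tfrac{m}{m^2-1}f^{m+1},\qquad H'=\tfrac12V'f^{2m}.
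$$
A direct computation gives $(\cL_f+1)f^{m+1}=-2(m+1)H$. Consequently, for $\chi$ compactly supported in $\{f>0\}$,
\begin{equation}\label{ground.rep}
Q_f(f^{m+1}\chi)=m\int f^{m+1}\chi_x^2+2(m+1)\int f^{1-m}H\chi^2.
\end{equation}
The same holds for $f=F$, with $V\equiv1$ and $H\equiv0$.

\subsection{Solutions which do not escape}

We say that a solution \emph{escapes} if $v(s)\to0$ locally uniformly. By Lemma \ref{lem.decay}(d), it then has no finite blow up point.

\begin{proposition}\label{prop.one}
There is at most one $\eps$ for which the solution does not escape.
\end{proposition}
\begin{proof}
\textbf{Step 1. The limit profiles.} Let $f\neq0$ be a locally uniform limit point of $v(s)$ as $s\to\infty$. By Lemma \ref{lem.sign} and \eqref{cacc}, $f$ is stationary, $f\in L^{m+1}$ and $H\in L^1$. Since $H$ is monotone on each half-line, it tends to zero at $\pm\infty$. Therefore
\begin{equation}\label{balance}
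\int V'f^{2m}=0.
\end{equation}
Also, $H<0$ between $0$ and any point where $f>0$, endpoints included, whereas $H=0$ at the zeros of $f$. So $\{f>0\}$ is an interval containing $0$, and $H<0$ on it.

By Lemma \ref{lem.decay}(d) and $f(0)>0$, such an $f$ cannot be uniformly small on $[-1,1]$. The set of limit points is connected. Hence, if the solution does not escape, all its limit points are nonzero.

Now apply \eqref{ground.rep} with cutoffs $\chi$ increasing to $1$ on $\{f>0\}$. The first integral can be made to tend to zero. At an infinite endpoint this follows from $f\in L^{m+1}$. At a finite endpoint it follows from $f^m\in C^2$, which gives $f^{m+1}=o({\rm dist}^2)$. So the Dirichlet eigenvalue satisfies $\mu<1$ on some compact interval $I\subset\{f>0\}$ containing $0$.

\step{Step 2. Two such solutions have the same limits.} Suppose that neither $u_1$ nor $u_2$ escapes. Let $f_1,f_2$ be limits along the same times, and put $k=f_2(0)/f_1(0)$. Since $f_2/f_1$ is nondecreasing, $V'(f_2^{2m}-k^{2m}f_1^{2m})\geq0$. By \eqref{balance}, its integral is zero. Thus $f_2=kf_1$, and the stationary equation forces $k=1$. Lemma \ref{lem.shift} gives
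\begin{equation}\label{fast}
0<e^sp(0,s)\to0.
\end{equation}

\step{Step 3. Slow decay.} Take any sequence of times $s_j\to\infty$, with common limit $f$, and let $I,\Psi,\mu'$ be as above. Fix $\ell>2$. For large $j$, \eqref{robust} shows that $e^{\mu's}\int_Ip\Psi$ is nondecreasing on $[s_j,s_j+\ell]$. Applying the Harnack inequality on the first and last unit time intervals, we get
$$
p(0,s_j+\ell)\geq c_fe^{-\mu'\ell}p(0,s_j),
$$
with $c_f>0$ independent of $\ell$. Choose $\ell$ such that $c_fe^{(1-\mu')\ell}\geq1$. It follows that for every large $s$ there is $s'\geq s+1$ with $e^{s'}p(0,s')\geq e^sp(0,s)$. This contradicts \eqref{fast}.
\end{proof}

\subsection{Solutions which escape}

\begin{proposition}\label{prop.finite}
A solution which escapes resolves into finitely many peaks.
\end{proposition}
\begin{proof}
\textbf{Step 1. Times of small dissipation.} By \eqref{eta}, $\eta\to0$, so $E_\gamma\geq0$ for large $s$. Since $N=1$,
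$$
\eta M_\gamma=\int\jb{x}^{-2-\sigma/2}U^{m+1}dx\to0
$$
by dominated convergence. By \eqref{eng}, $\int_1^SD_\gamma=o(S)$. So there are $s_j\to\infty$ with $\int_{s_j}^{s_j+1}D_\gamma\to0$.

\step{Step 2. A stationary solution for comparison.} For $x>0$, put $g^m=x^{-m\alpha\sigma}G(y)$ with $y=2x^{1+\sigma/2}/(2+\sigma)$. The stationary equation for $g$ becomes
$$
G''-\frac{b_1}{y}G'+\frac{b_2}{y^2}G+\Gamma'(G)=0,\qquad\Gamma'(G)=G-\alpha G^{1/m},
$$
with constants $b_1,b_2>0$. The function $\Gamma$ has a strict local minimum, taken to be $0$, at $G_0=\alpha^{m\alpha}$. While $G$ is near $G_0$,
$$
\Big(\tfrac12G'^2+\Gamma(G)+\frac{b_2}{2y^2}G^2\Big)'=\frac{b_1}{y}G'^2-\frac{b_2}{y^3}G^2\geq-\frac{C}{y^3}.
$$
Solve backwards from $y=l$ with data $(G_0,0)$. The quantity in parentheses stays below $Cy^{-2}$ on $[y_0,l]$, with $y_0$ independent of $l$. Letting $l\to\infty$, we obtain a positive stationary solution $g$ on a half-line $[x_0,\infty)$, such that $x^{\alpha\sigma}g\to\alpha^\alpha$.

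We have $v(x_0,s)<g(x_0)$ for all $s$ beyond some $s_0>0$. The zeros of $v(\cdot,s_0)-g$ form a compact subset of $\{v(s_0)>0\}$, where both functions are analytic in $x$ \cite{Fr58}. They cannot accumulate, because $g>0$ and $v(s_0)$ has compact support. By intersection comparison, the number of sign changes of $v(\cdot,s)-g$ on $[x_0,\infty)$ is bounded for $s\geq s_0$.

\step{Step 3. Counting.} Consider the local limit at the rightmost point of $\cA(s_j)\cap(0,\infty)$. It is stationary, and it vanishes on a half-line by Lemma \ref{lem.decay}(d). Its Hamiltonian is then zero, so it is a non-empty sum of non-overlapping translates of $F$. Since $F(0)>\alpha^\alpha$, each translate produces two sign changes of $v-g$. The sum is therefore finite.

Repeat the argument at the rightmost active point outside this cluster, whose distance to the cluster diverges. The process stops after finitely many steps, and the same holds for $x<0$. So $\cA(s_j)$ is covered by a bounded number of unit balls. By Lemma \ref{lem.quant}, $M_\gamma(s_j)$ is bounded and $M_0(s_j)\to0$. Proposition \ref{prop.trap} concludes the proof.
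\end{proof}

\noindent\textbf{Remark.} In the phase space of \cite{IS20}, $g$ gives an orbit tending to the point $P_3$. This exceptional orbit is not accounted for in \cite[Lemma 3.1]{IS20}, which we do not use.

\begin{proof}[Proof of Theorem \ref{th.generic}]
By Propositions \ref{prop.one} and \ref{prop.finite}, it remains to fix $n\geq2$ and to show that only countably many $\eps$ give $n$ peaks. We order the centers as $\xi^1<\dots<\xi^n$.

\step{Step 1. Uncountably many solutions would include two with the same peaks.} We say that a solution is \emph{$\delta$-accurate} at a time $s\geq1/\delta$ if three conditions hold:
\begin{itemize}
\item $|\xi^i(s)|\geq1/\delta$ for all $i$;
\item the centers are at least $2R_*-\delta$ apart in their frames;
\item $\|v(s+\theta)-\sum F_{\xi^i(s)}\|\leq\delta$ for $|\theta|\leq1$.
\end{itemize}
For two solutions in the family, put $\Theta(s)=\max_i\jb{\xi_1^i}^{\sigma/2}|\xi^i_1-\xi^i_2|$. We claim that for each $r\in(0,R_*/2)$ there is $\delta>0$ such that $\Theta(s)\notin[r,R_*/2]$ whenever both are $\delta$-accurate at time $s$.

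Otherwise, letting $\delta\to0$, we obtain two different configurations of $n$ peaks whose corresponding centers are at most $R_*/2$ apart. Their quotient equals $1$ at the midpoint of each pair of corresponding centers. By \eqref{order} and \eqref{shift}, it equals $1$ wherever it is defined between the first and last midpoints. Since $n\geq2$, this region contains an interval adjacent to each midpoint. So all corresponding centers coincide, a contradiction.

Take $r=R_*/8$. Decrease $\delta$ so that $\Theta$, when below $r$, grows by less than $R_*/4$ in a unit of time. If uncountably many $\eps$ gave $n$ peaks, two of the solutions would be $\delta$-accurate from the same integer time $j$ on, with $\Theta(j)<r$. By the claim, $\Theta<r$ at all later times. Applying the claim with smaller $r$, we get $\Theta\to0$. Thus Lemma \ref{lem.shift}(b) holds with $f=F$ on the interior of each peak.

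\step{Step 2. Slow decay between two peaks.} On $[0,R_*)$ take the function $F^{m+1}\chi$, where $\chi=1$ except near $R_*$. Extend it by a constant to $[-R_*/2,0]$. As in \eqref{ground.rep}, the contribution of $[0,R_*)$ to $Q_F$ can be made arbitrarily small, while that of $[-R_*/2,0]$ is negative and fixed. So $\mu<1$ on some interval $[-R_*/2,y_1]$ with $y_1<R_*$, for the Neumann condition on the left and the Dirichlet condition on the right. Let $\psi$ be the corresponding function in \eqref{robust}, normalized by $\psi(-R_*/2)=1$.

After mollification in $s$, the centers $\xi^1,\xi^n$ are smooth and their speeds in their frames tend to zero. Define $\Psi(x,s)$ as $\psi(y)$ in the frame at $\xi^n$, as $\psi(-y)$ in the frame at $\xi^1$, and as $1$ in between. Let $I(s)$ be the union of the two transition intervals, and put
$$
P(s)=-\int_{I(s)}\lambda\Psi_x\,dx.
$$
Integrating by parts and using the monotonicity of $\lambda$ across the middle region, we get $P\geq\int_Ip\Psi>0$. In the two frames, $|\Psi_s|\leq o(1)|\Psi_y|$. Since $\Psi_x$ and $\Psi_s$ vanish at the endpoints of $I$, \eqref{lambda} and \eqref{robust} give, for large $s$,
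$$
P'=\int_Ip\,(\cL\Psi+\Psi_s)\geq-\mu'\int_Ip\Psi\geq-\mu'P.
$$
Thus $e^sP\to\infty$. But $\int\Psi_x=0$, so Lemma \ref{lem.shift}(b) gives $e^sP\to0$. This contradiction proves the countability. Since $e^{\eps x}u_0\to u_0$ as $\eps\to0$, the set $\cG$ is dense, and it is open by Theorem \ref{th.peak}.
\end{proof}

\section{No other stable pattern. Proof of Theorem \ref{th.jumps}}\label{sec.jumps}

For $N=1$ the result follows from Theorem \ref{th.generic}, so we let $N\geq2$. We fix $\Lambda$, and we assume without loss of generality that $\eps$ is small. One lemma moves solutions away from stationary profiles, and a second one isolates a bounded cluster.

For $\psi\in\cC$ with $W=\psi^m\in H^1$, put $\mathcal E(\psi)=\sup_{\mu>0}E_0(\mu\psi)$. This bounds the energy of the rescaled solution with datum $\psi$, and it equals $E_0(\psi)$ if $\psi$ is stationary. Let $Q(W)=\int(VW^2-|\nabla W|^2)$. When $Q(W)>0$, the quantity $\mathcal E(\psi)$ is a constant times a negative power of
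$$
J(W)=Q(W)\Big(\int W^{(m+1)/m}\Big)^{-2m/(m+1)}.
$$

\begin{lemma}[Every profile is a saddle]\label{lem.saddle}
If $f\in\cC$ is stationary, then there is $h\in C^1_c$ with $|h|\leq\eps$ and $\mathcal E(e^hf)<E_0(f)$.
\end{lemma}
\begin{proof}
Let $W=f^m$, which belongs to $C^2_c$. Suppose that $g\in C^1_c(\{W>0\})$ and $\int W^{1/m}g=0$. Expanding to second order, $J(W+\tau g)>J(W)$ for small $\tau\neq0$, provided that
$$
q(g):=Q(g)-\frac\alpha m\int W^{1/m-1}g^2>0.
$$
Take $g_i=\chi(W/\delta)\partial_iW$, where $\chi$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. The orthogonality holds because $W^{1/m}g_i$ is a derivative. The differentiated equation reads $(L-\frac\alpha mW^{1/m-1})\partial_iW=-W\partial_iV$, whence
$$
\sum_iq(g_i)=-\int\chi^2\,W\nabla V\cdot\nabla W-\int|\nabla W|^2|\nabla\chi(W/\delta)|^2.
$$
As $\delta\to0$, the first term tends to $\frac12\int W^2\Delta V$. This is positive because $N\geq2$. For the second term, use $|\nabla W|^2\leq C_fW$ and
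$$
\int_{\{W<2\delta\}}|\nabla W|^2=\int(2\delta-W)_+\Delta W\leq C_f\delta^{1+1/m}.
$$
They show that it is $O(\delta^{1/m})$. So some $q(g_i)$ is positive, and we take $h=\frac1m\log(1+\tau g_i/W)$.
\end{proof}

\begin{lemma}[Isolating a cluster]\label{lem.cluster}
There are $\ell\geq1$, $\tilde s\geq\Lambda$ and $K$, depending only on $m,N,\sigma,\eps,\Lambda$, with the following property. If $s\geq\Lambda$ and $x_1\in\cA(s+\ell)$, then an $(\eps,\Lambda)$-jump at time $s$ produces a solution such that
$$
\tilde\cA(\tilde s)\subset\cB(x_1,K),\qquad\tilde M_k(\tilde s)\leq\tfrac12M_k(s)+K\jb{x_1}^{k-\gamma}\quad\text{for }k=0,\gamma.
$$
\end{lemma}
\begin{proof}
Let $u$ be the solution with datum $v(s)$. Its blow up time is $1$, and $\|u(t)\|\leq C(1-t)^{-\alpha}$. Let $\tilde u$ have datum $e^{\eps\chi}v(s)$, where $0\leq\chi\leq1$, $\chi=1$ on $\cB(x_1,K_1)$ and $\chi=0$ outside $\cB(x_1,K_1+1)$. With $\lambda=e^{(m-1)\eps}$ we have $u\leq\tilde u\leq u^\lambda$, so $1/\lambda\leq\tilde T\leq1$.

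At $t_1=(1-e^{-\ell})/\lambda$ we have $\jb{x_1}^{\alpha\sigma}u^\lambda(x_1,t_1)\geq\delta_0e^{\alpha\ell}$. If $K_1$ is large in terms of $\ell$, Lemma \ref{lem.loc} gives half of this bound for $\tilde u$. By Lemma \ref{lem.bounds}, $\tilde T\leq t_1+Ce^{-\ell}$. We fix $\ell$ so that $\tilde T\leq(1+1/\lambda)/2<1$.

Up to time $\tilde T$ we then have $\|u(t)\|\leq C_\eps$ and $M_k(u(t))\leq C_\eps M_k(s)$. Apply Lemma \ref{lem.loc} to $\tilde u$ and $u$ up to $t_2=\tilde T(1-e^{-\tilde s})$. It gives
$$
\tilde v(x,\tilde s)\leq e^{-\alpha\tilde s}u(x,t_2)+C'\jb{x}^{-\alpha\sigma}e^{-c'd(x,x_1)},
$$
where $C',c'$ depend on $\eps$ and $\tilde s$. Choose $\tilde s$ large, and then $K$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.jumps}]
Let $\varrho(s)=\max\{d(x,0):x\in\cA(s)\}$. Let $R$ be a large number, to be fixed in Step 2 in terms of $\eps$ and $\Lambda$.

\step{Step 1. Leaving a bounded region.} Suppose that $\limsup\varrho\leq R$. By Lemmas \ref{lem.decay}(c) and \ref{lem.sign}, along a sequence of times $v$ converges to a stationary solution $f$, and $w\to f^m$ in $H^1$. Moreover $\lim E_0=E_0(f)$.

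The function $f$ satisfies \eqref{basic}, and $\jb{x}^{\alpha\sigma}f\leq\delta_0$ outside $\cB(0,R+1)$. By Lemma \ref{lem.decay}(d) and elliptic estimates, such stationary solutions have supports in a fixed ball, and their $m$-th powers form a compact set in $C^1$. So the gain in Lemma \ref{lem.saddle} is at least some $b=b(R,\eps)>0$. A jump at a late time thus lowers $\lim E_0$ by at least $b/2$. Since $\lim E_0\geq0$, finitely many jumps lead to a solution with $\limsup\varrho>R$.

\step{Step 2. Reaching a bounded number of peaks.} There are now arbitrarily large $s_1$ such that $Y:=\varrho(s_1)\geq R$ and $\varrho\leq2Y$ on $[s_1/3,s_1]$. By Lemma \ref{lem.decay}(c), $M_0\leq M_\gamma\leq CY^N$ at time $s_1-\ell$. Apply Lemma \ref{lem.cluster} at this time, with $x_1\in\cA(s_1)$ and $d(x_1,0)=Y$. Apply it again to the new solution at time $\tilde s$, with any point of $\tilde\cA(\tilde s+\ell)$, and so on, $\lceil\sqrt Y\rceil$ times in all.

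By Lemma \ref{lem.decay}(a), consecutive points are at most $K+C\ell$ apart. If $R$ is large, they all stay outside $\cB(0,Y/2)$. At the end,
$$
M_\gamma\leq CY^N2^{-\sqrt Y}+2K,\qquad M_0\leq CY^N2^{-\sqrt Y}+CKY^{-2\gamma/(\sigma+2)}.
$$
Fix $n$ with $nM_*\geq2K+1$, and then $R$ so large that Proposition \ref{prop.trap} applies. The resulting solution resolves into at most $n$ peaks.

\step{Step 3. Selecting one peak.} If there are several peaks, take $s_j\to\infty$ and continuous functions $h_j$ with values in $[-\eps,0]$. We let $h_j=-\eps$ outside the support of the first peak, and $h_j=0$ on concentric balls which exhaust this support in its frame. Then
$$
\Big\|e^{h_j}v(s_j)-F_{\xi^1(s_j)}-e^{-\eps}\sum_{i\geq2}F_{\xi^i(s_j)}\Big\|_*\to0.
$$
By Lemma \ref{lem.entry}, $e^{h_j}v(s_j)\in\cG$ for large $j$.
\end{proof}

\noindent\textbf{Remarks.} 1. The number of jumps in Theorem \ref{th.jumps} depends on $u_0$, $\eps$ and $\Lambda$. Replacing them by one perturbation of the initial datum would require a substitute for the ordering \eqref{order} when $N\geq2$.

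\medskip

\noindent 2. Theorem \ref{th.peak} determines the distance $|\xi|$. For $N\geq2$, we do not claim that the direction $\xi/|\xi|$ converges.

\begin{thebibliography}{99}

\bibitem{AS67} D. G. Aronson and J. Serrin, \emph{Local behavior of solutions of quasilinear parabolic equations}, Arch. Rational Mech. Anal. 25 (1967), 81--122.

\bibitem{BC81} Ph. B\'enilan and M. G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{CM12} T. H. Colding and W. P. Minicozzi II, \emph{Generic mean curvature flow I; generic singularities}, Ann. of Math. 175 (2012), 755--833.

\bibitem{CEF} C. Cort\'azar, M. Elgueta and P. Felmer, \emph{Symmetry in an elliptic problem and the blow-up set of a quasilinear heat equation}, Comm. Partial Differential Equations 21 (1996), 507--520.

\bibitem{CdPE98} C. Cort\'azar, M. del Pino and M. Elgueta, \emph{On the blow-up set for $u_t=\Delta u^m+u^m$, $m>1$}, Indiana Univ. Math. J. 47 (1998), 541--561.

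\bibitem{CdPE02} C. Cort\'azar, M. del Pino and M. Elgueta, \emph{Uniqueness and stability of regional blow-up in a porous-medium equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 19 (2002), 927--960.

\bibitem{DiB} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, 1993.

\bibitem{FIS26} R. Ferreira, R. G. Iagar and A. S\'anchez, \emph{Blow-up rates and sets for a quasilinear diffusion equation with weighted source}, arXiv:2604.05101.

\bibitem{Fr58} A. Friedman, \emph{On the regularity of the solutions of nonlinear elliptic and parabolic systems of partial differential equations}, J. Math. Mech. 7 (1958), 43--59.

\bibitem{GU06} Y. Giga and N. Umeda, \emph{On blow-up at space infinity for semilinear heat equations}, J. Math. Anal. Appl. 316 (2006), 538--555.

\bibitem{HV92} M. A. Herrero and J. J. L. Vel\'azquez, \emph{Generic behaviour of one-dimensional blow up patterns}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 19 (1992), 381--450.

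\bibitem{IL22} R. G. Iagar and Ph. Lauren\c{c}ot, \emph{Non-existence of nonnegative separate variable solutions to a porous medium equation with spatially dependent nonlinear source}, arXiv:2202.13738.

\bibitem{IS20} R. G. Iagar and A. S\'anchez, \emph{Blow up profiles for a reaction-diffusion equation with critical weighted reaction}, arXiv:1906.00720.

\bibitem{IS22} R. G. Iagar and A. S\'anchez, \emph{Separate variable blow-up patterns for a reaction-diffusion equation with critical weighted reaction}, Nonlinear Anal. 217 (2022), 112740.

\bibitem{Ka63} S. Kaplan, \emph{On the growth of solutions of quasi-linear parabolic equations}, Comm. Pure Appl. Math. 16 (1963), 305--330.

\bibitem{La84} A. A. Lacey, \emph{The form of blow-up for nonlinear parabolic equations}, Proc. Roy. Soc. Edinburgh Sect. A 98 (1984), 183--202.

\bibitem{S4} A. A. Samarskii, V. A. Galaktionov, S. P. Kurdyumov and A. P. Mikhailov, \emph{Blow-up in Quasilinear Parabolic Equations}, de Gruyter, 1995.

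\bibitem{SS04} E. Sandier and S. Serfaty, \emph{Gamma-convergence of gradient flows with applications to Ginzburg-Landau}, Comm. Pure Appl. Math. 57 (2004), 1627--1672.

\bibitem{Va} J. L. V\'azquez, \emph{The Porous Medium Equation. Mathematical Theory}, Oxford University Press, 2007.

\end{thebibliography}

\end{document}
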